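# Quasilinear parabolic Venttsel problems with gradient-dependent $VMO_x$ principal coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong solvability of the quasilinear parabolic Venttsel problem when the principal coefficients depend on the gradient, are only measurable in time, and are VMO in space. This answers a question of Apushkinskaya, Nazarov, Palagachev and Softova, under their critical assumptions on the lower-order terms. In the gradient variable we need only Hölder continuity with exponent $1/2$. In dimensions $n\ge4$ we show that solvability can fail with exponent $1/3$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^{1,1}$ domain with outer normal $\mathbf n$. Put $\Omega_T=\Omega\times(0,T)$, $\Gamma_T=\partial\Omega\times(0,T)$ and $z=(x,t)$. Let $du$ be the tangential gradient and $d^2u=(d_id_ju)$. For $\tau\in[0,1]$ consider

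$$
\begin{aligned}
u_t-\mathbf a(z,u,Du):D^2u+\tau a_0(z,u,Du)&=0&&\text{in }\Omega_T,\\
u_t-\boldsymbol\alpha(z,u,du):d^2u+\tau\alpha_0(z,u,Du)&=0&&\text{on }\Gamma_T,\\
u(\cdot,0)&=0&&\text{in }\overline\Omega .
\end{aligned}\tag{$P_\tau$}
$$

We seek solutions of $(P_1)$ in $V=V_{n+2,n+1}$, where $V_{s,s'}=W^{2,1}_s(\Omega_T)\cap W^{2,1}_{s'}(\Gamma_T)$.

### Previous results

For discontinuous principal coefficients, the best result known to us is due to Apushkinskaya, Nazarov, Palagachev and Softova [1, Theorems 4.1 and 4.2]. They prove that a uniform bound on $\sup|u|$ for $(P_\tau)$ implies solvability in $V$, provided $\mathbf a,\boldsymbol\alpha$ are $VMO_x$ and **independent of the gradient**. They pose gradient dependence as an open problem in [1, §5], and for elliptic equations in [2, §5]. Later work on other boundary conditions [18, 19] also treats coefficients of the form $\mathbf a(x,t,u)$.

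The classical theory of Ladyzhenskaya and Ural'tseva [13] and its Venttsel version (see [4]) allow gradient dependence, but require first derivatives of the principal coefficients. Interior gradient estimates for the normalized $p$-Laplacian were proved in [11, 6].

### Notation and hypotheses

Let $\mathbb S_\nu$ be the set of symmetric matrices with eigenvalues in $[\nu,\nu^{-1}]$. We use the Frobenius norm. A *modulus* is a nondecreasing function $\omega$ with $\omega(0+)=0$. Put $Q_r(z)=B_r(x)\times(t-r^2,t)$, $Q_r=Q_r(0)$, and

$$
\operatorname{osc}_x(c,G\times I)=\frac1{|I|\,|G|^2}\int_I\int_G\int_G|c(x,t)-c(y,t)|\,dx\,dy\,dt .
$$

Principal coefficients are extended by the identity matrix for $t\le0$. For such a coefficient $c$, let $c^\#_r$ be the supremum of $\operatorname{osc}_x$ over the sets $Q_\rho(z)\cap(\Omega\times\mathbb R)$ with $\rho\le r$, $x\in\overline\Omega$, $t\le T$. On the boundary, replace $\Omega$ by $\partial\Omega$. A modulus bounding $c_r^\#$ is a *$VMO_x$ modulus* of $c$.

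All coefficients are Carathéodory functions of $z$ and $(\zeta,p)\in\mathbb R\times\mathbb R^n$. We assume the following.

**(H1)** $\mathbf a\in\mathbb S_\nu$. The matrix $\boldsymbol\alpha$ is symmetric, has operator norm at most $\nu^{-1}$, and satisfies $\boldsymbol\alpha\xi\cdot\xi\ge\nu|\xi|^2$ for $\xi\perp\mathbf n(x)$.

**(H2)** For every $M$ there is a modulus $\omega_M$ such that $\mathbf c(\cdot,\zeta,p)^\#_r\le\omega_M(r)$ for $\mathbf c\in\{\mathbf a,\boldsymbol\alpha\}$, $|\zeta|\le M$ and all $p$.

**(H3)** For the same $\mathbf c$ and $|\zeta|,|\zeta'|\le M$,

$$
|\mathbf c(z,\zeta,p)-\mathbf c(z,\zeta',q)|\le\omega_M(|\zeta-\zeta'|)+L_M\Big(\frac{|p-q|}{1+|p|+|q|}\Big)^{1/2}.
$$

**(H4)** The function $\alpha_0$ is weakly differentiable in $p$. For a constant $\mu$ and a continuous nondecreasing $\eta$,

$$
\begin{gathered}
|a_0|\le\eta(|\zeta|)(\mu|p|^2+b|p|+\Phi),\qquad 0\le\mathbf n\cdot\partial_p\alpha_0\le\eta(|\zeta|)\beta_0,\\
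|\alpha_0|\le\eta(|\zeta|)(\mu|p|^2+\beta|p|+\Theta)\quad\text{for }p\perp\mathbf n(x).
\end{gathered}
$$

Here $b,\Phi,\beta,\beta_0,\Theta$ are nonnegative functions of $z$ with

$$
\Phi,\ b\log^{\frac{n+1}{n+2}}(1+b)\in L^{n+2}(\Omega_T),\qquad
\Theta,\ \beta\log^{\frac n{n+1}}(1+\beta),\ \beta_0\log^{\frac{n+1}{n+2}}(1+\beta_0)\in L^{n+1}(\Gamma_T).
$$

### New results

**Theorem 1.** *Assume (H1)–(H4).*

*(a) Every solution $u\in V$ of $(P_\tau)$ with $\sup|u|\le M$ satisfies $\|u\|_V\le C$. The constant depends only on $n,\nu,\Omega,T,M,\omega_M,L_M,\mu,\eta(M)$ and the functions $b,\Phi,\beta,\beta_0,\Theta$.*

*(b) If all solutions in $V$ of $(P_\tau)$, $0\le\tau\le1$, satisfy $\sup|u|\le M_0$, then $(P_1)$ has a solution in $V$.*

*(c) In particular, $(P_1)$ has a solution in $V$ if $\eta\equiv1$.*

The case $L_M=0$ recovers the existence theorem of [1]. The condition on $p$ in (H3) follows from the usual bound $(1+|p|)|\partial_p\mathbf c|\le C$, but requires no differentiability. A simple coefficient that is now admissible is $I+c(x,t)\,p\otimes p/(1+|p|^2)$, with bounded $c\in VMO_x$ and $\inf c>-1$.

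The main ingredient is an interior estimate that is linear in the data. Define the excess

$$
E(r)=r^{-1}\min_\ell\sup_{Q_r}|u-\ell|,
$$

where $\ell$ ranges over affine functions of $x$ alone.

**Theorem 2.** *Let $m\ge1$. Let $A:Q_R\times\mathbb R^m\to\mathbb S_\nu$ be measurable in $z\in Q_R\subset\mathbb R^{m+1}$, with*

$$
|A(z,p)-A(z,q)|^2\le L\,\frac{|p-q|}{|p|+|q|}\qquad(p\ne q).\tag{1}
$$

*There are $\delta,\gamma,C>0$, depending only on $m,\nu,L$, with the following property. Suppose $\operatorname{osc}_x(A(\cdot,p),Q_r)\le\delta$ for all $p$ and all $r\le R$. If $u\in W^{2,1}_{m+1}(Q_R)$ and $u_t-A(z,Du):D^2u=f$, then*

$$
E(\rho)\le C\Big(\frac\rho R\Big)^{\gamma}E(R)+C\,\frac R\rho\,R^{-\frac1{m+1}}\|f\|_{m+1,Q_R},\qquad0<\rho\le R .
$$

Mere continuity in the gradient is not enough for Theorem 1.

**Theorem 3.** *Let $n\ge4$, $\Omega=B_1$, $T=1$ and $\boldsymbol\alpha=I$. There are bounded functions $a_0(z),\alpha_0(z)$ and a uniformly elliptic matrix $\mathbf a=\mathbf a(p)\in C^{1/3}(\mathbb R^n)$, equal to $I$ for large $|p|$, such that $(P_1)$ has no solution in $V$.*

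Thus the exponent $1/2$ in (H3) cannot be replaced by $1/3$. We do not settle the exponents in between, or whether a counterexample exists for $n=2,3$.

**Method.** We show that the local modulus of continuity of a blow-up limit is a subsolution of a uniformly parabolic equation in one more variable. This builds on the two-point methods of Ishii–Lions [10] and Andrews–Clutterbuck [5], on couplings of diffusions [15, 17], and on Caffarelli's perturbation scheme [7]. The global estimate uses Hedberg's splitting of potentials [9] and, as in [1], a bound for the lower-order terms by a small multiple of themselves.

## 2. Tools

Write $\mathcal L_A=\partial_t-A(z):D^2$ for a measurable $\mathbb S_\nu$-valued $A$ in $m$ space dimensions. Let $\mathcal M_\nu^+(X)$ and $\mathcal M_\nu^-(X)$ be the supremum and infimum of $A:X$ over $A\in\mathbb S_\nu$. We use six known results.

**(T1) Aleksandrov–Krylov estimate** [14, Ch. VII]. If $Q$ is a bounded cylinder, $v\in W^{2,1}_{m+1,\rm loc}(Q)\cap C(\overline Q)$ and $\mathcal L_Av\le f+k|Dv|$, then
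$$\sup_Qv\le\sup_{\partial_pQ}v+C(m,\nu,k,Q)\|f_+\|_{m+1,Q}.$$

**(T2) Krylov–Safonov estimate** [14, Ch. VII]. Bounded classical solutions of $\mathcal L_Av=0$ satisfy interior Hölder estimates, up to the top of the cylinder, with constants depending only on $m,\nu$.

**(T3) Krylov's boundary estimate** [12, 20]. Let $Q_r^+=Q_r\cap\{x_m>0\}$. If $v\in C(\overline{Q_1^+})$ is a classical solution of $\mathcal L_Av=0$ vanishing on $\{x_m=0\}$, then for $\theta\le1$
$$\min_c\sup_{Q_\theta^+}|v-cx_m|\le C\theta^{1+\gamma}\sup|v|,$$
with $C,\gamma>0$ depending only on $m,\nu$.

**(T4) The $W^{2,\varepsilon}$ estimate** [20; 8, Proposition 3.1]. Let $w$ be smooth and bounded in $Q_1$, with $w_t\ge\mathcal M^-_\nu(D^2w)$. Put $Q^*=Q_{1/2}(0,-1/4)$. For every $\kappa>0$, we have $D^2w\ge-\kappa I$ and $w_t\le\kappa$ in $Q^*$ outside a set of measure at most $C(\sup|w|/\kappa)^{\varepsilon_0}$. Here $C,\varepsilon_0>0$ depend only on $m,\nu$.

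**(T5) Hölder estimate** [3; 1, Proposition 4.2]. Under (H1) and (H4), a solution $u\in V$ of $(P_\tau)$ with $\sup|u|\le M$ has a Hölder norm on $\overline{\Omega_T}$ bounded by the data in Theorem 1(a). This needs no regularity of the principal coefficients, so it applies after substituting $u,Du,du$ into them.

**(T6) Linear theory** [1, Theorems 3.1 and 3.2]. Let $\mathbf a(z),\boldsymbol\alpha(z)$ satisfy (H1) and have a $VMO_x$ modulus. Let $(s,s')=(n+2,n+1)$ or $s=s'>n+2$. For $F\in L^s(\Omega_T)$ and $G\in L^{s'}(\Gamma_T)$, the problem
$$u_t-\mathbf a:D^2u=F,\qquad u_t-\boldsymbol\alpha:d^2u=G,\qquad u(\cdot,0)=0$$
has a unique solution in $V_{s,s'}$. Its norm is at most $C(\|F\|_s+\|G\|_{s'})$, where $C$ depends on the coefficients only through $\nu$ and the modulus. (To match our convention at $t=0$, apply [1] on $(-1,T)$ with zero data for $t<0$.)

**Lemma 4.** *There is a modulus $\omega_*$, depending only on $m,\nu$, with the following property. If $G\subset B_1$ is open and convex, $Q=G\times(-1,0)$ and $h\in W^{2,1}_{m+1}(Q)$, then*

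$$
\int_Q\min(1,|Dh|)\le\omega_*\Big(\sup_Q|h|+\|\mathcal L_Ah\|_{m+1,Q}\Big).
$$

*Proof.* Up to a set of measure $C\rho$, the set $Q$ is covered by $C\rho^{-m-2}$ images of $Q^*$ under parabolic similarities of ratio $\rho$ that map $Q_1$ into $Q$. So it suffices to take $Q=Q_1$ and bound the integral over $Q^*$. By approximation we may assume that $h$ and $A$ are smooth on $\overline{Q_1}$.

Let $\delta$ be the argument of $\omega_*$. Solve $\mathcal L_Aw=2ADh\cdot Dh$ with $w=0$ on $\partial_pQ_1$. Since $\mathcal L_A(w+h^2)=2h\mathcal L_Ah$, (T1) gives $0\le w\le C\delta^2$. By (T4) with $\kappa=\delta$,
$$2\nu|Dh|^2\le\mathcal L_Aw\le(1+m/\nu)\delta$$
in $Q^*$ outside a set of measure $C\delta^{\varepsilon_0}$. ∎

## 3. Proof of Theorem 2

For a continuous function $v$, define

$$
w_v(\xi,r,t)=\tfrac12\max_{|e|=1}\big[v(\xi+re,t)-v(\xi-re,t)\big],\qquad r\ge0 .
$$

For constants $\nu_1,K>0$, put

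$$
\mathcal H[w]=w_t-\mathcal M^+_{\nu_1}(D^2_{\xi,r}w)-\frac Kr|D_\xi w| .
$$

The inequality $\mathcal H[w]\le0$ in $\{r>0\}$ is understood in the viscosity sense. It is preserved by locally uniform limits, by adding multiples of $r$, and by the scaling $w\mapsto\rho^{-1}w(\rho\xi,\rho r,\rho^2t)$.

We use only comparison with smooth barriers. If $w\le\psi$ on the parabolic boundary of a bounded region and $\mathcal H[\psi]\ge0$ wherever $w>\psi$, then $w\le\psi$ in its closure. To see this, add $\varepsilon/(t_0-t)$ to $\psi$, where $t_0$ is the final time, and apply the definition.

### 3.1. Blow-ups are affine

**Lemma 5.** *Let $v$ be bounded and locally Hölder continuous in $B_1\times(-1,0]$. Suppose that, in the viscosity sense,*

$$
\mathcal M_\nu^-(D^2v)\le v_t\le\mathcal M_\nu^+(D^2v)\quad\text{in }Q_1,\tag{2}
$$

*and $\mathcal H[w_v]\le0$ for $0<r<1-|\xi|$, $-1<t<0$. Then the excess of $v$ satisfies $\liminf_{\rho\to0}E(\rho)=0$.*

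*Proof.* **Step 1: a Lipschitz bound.** For some $H>0$ and $\kappa\in(0,1/2)$ we have $w_v\le Hr^{2\kappa}$ when $|\xi|\le\frac12$, $r\le\frac14$, $t\ge-\frac18$. Fix $(\xi_0,t_0)\in Q_{1/4}$. On the region $|\xi-\xi_0|<\frac14$, $0<r<\frac14$, $t_0-\frac1{16}<t<t_0$, take

$$
\psi=N(r-r^{1+\kappa})+16H\big(|\xi-\xi_0|^2+t_0-t\big).
$$

For large $N$ we have $w_v\le\psi$ on the parabolic boundary. Where $w_v>\psi$, we have $4|\xi-\xi_0|\le r^\kappa$, hence $|D_\xi\psi|\le8Hr^\kappa$. At such points

$$
\mathcal H[\psi]\ge(\nu_1\kappa N-8KH)r^{\kappa-1}-CH>0
$$

if $N$ is large. Thus $w_v(\xi_0,r,t_0)\le Nr$, and $v$ is $N$-Lipschitz in $x$ on $Q_{1/4}$.

For $x_0\in B_{1/8}$ and $s>-\frac1{16}$, use (2) to compare $v$ on $B_{1/8}(x_0)\times(s,0)$ with

$$
v(x_0,s)\pm(N+4\operatorname{osc}v)\Big(\rho+\frac{|x-x_0|^2+2m\nu^{-1}(t-s)}{\rho}\Big),\qquad\rho>0 .
$$

Optimizing in $\rho$ gives

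$$
|v(x,t)-v(x,s)|\le C|t-s|^{1/2}\quad\text{in }Q_{1/8}.\tag{3}
$$

**Step 2: blow-up.** Let $\Lambda(\rho)$ be the spatial Lipschitz constant of $v$ on $Q_\rho$. It decreases to a limit $\Lambda$ as $\rho\downarrow0$. Along a sequence $\rho_j\to0$, the functions
$$v_j(x,t)=\rho_j^{-1}\big(v(\rho_jx,\rho_j^2t)-v(0,0)\big)$$
converge locally uniformly on $\mathbb R^m\times(-\infty,0]$ to a function $\hat v$. This limit is $\Lambda$-Lipschitz in $x$ and satisfies (2) and (3) globally. The function $w_{\hat v}-\Lambda r$ is a nonpositive subsolution of $\mathcal H$. We claim that it vanishes for $t<0$.

Suppose it is negative at some point with time $t_1<0$. By the strong maximum principle, it is negative for all $\xi$, all $r>0$ and all $t\in(t_1,0]$. Indeed, the drift is bounded on compact subsets of $\{r>0\}$. So, writing $Y=(\xi,r)$, the usual barrier $-\varepsilon e^{-Ct}(\varsigma^2-|Y-Y(t)|^2)^2$ works in a thin tube about the segment $Y(t)$ joining the two points.

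Choose $\varrho\in(0,1)$ with $2\varrho^2<|t_1|$. For $(\xi_0,t_0)\in Q_\varrho$ put

$$
\psi=r+r^{5/4}-2\varrho^{-2}\big(|\xi-\xi_0|^2+t_0-t\big)
$$

on the region $|\xi-\xi_0|<\varrho$, $0<r<r_1$, $t_0-\varrho^2<t<t_0$, where $r_1<1$. Where $\psi>0$ we have $|\xi-\xi_0|\le\varrho\sqrt r$, and so

$$
\mathcal H[-\psi]\ge\tfrac5{16}\nu_1r^{-3/4}-4K\varrho^{-1}r^{-1/2}-C\varrho^{-2}>0
$$

once $r_1$ is small. Fix such an $r_1$. On the parabolic boundary, $\psi\le2$ where $r=r_1$, and $\psi\le0$ elsewhere.

Put $\Lambda_j=\Lambda(4\rho_j)$, so that $\Lambda_j\to\Lambda$. In this region $w_{v_j}-\Lambda_jr$ is a nonpositive subsolution. By uniform convergence, for large $j$ it is at most $-2c$ on $\{r=r_1\}$, with $c>0$ independent of $j,\xi_0,t_0$. Comparison gives $w_{v_j}-\Lambda_jr\le-c\psi$. Hence

$$
w_{v_j}(\xi_0,r,t_0)\le(\Lambda_j-c)r\qquad\text{for }(\xi_0,t_0)\in Q_\varrho,\ r\le r_1 .
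$$

It follows that $\Lambda(\varrho\rho_j)\le\Lambda_j-c<\Lambda$ for large $j$. This is impossible, which proves the claim.

**Step 3: rigidity.** Fix $t<0$. For each $r$ there is a unit vector $e_r$ with $\hat v(re_r,t)-\hat v(-re_r,t)=2\Lambda r$. So $\hat v(\cdot,t)$ is affine with slope $\Lambda$ on that segment. Let $e$ be a limit point of $e_r$ as $r\to\infty$. Then $\hat v(se,t)=\hat v(0,t)+\Lambda s$ for all $s$, and therefore

$$
|\hat v(x,t)-\hat v(0,t)-\Lambda s|\le\Lambda|x-se| .
$$

Letting $s\to\pm\infty$ gives $\hat v(x,t)=\hat v(0,t)+\Lambda e\cdot x$. By (3) the slope is independent of $t$. By (2), so is $\hat v(0,t)$. Hence $E(\rho_j)\to0$. ∎

### 3.2. Limits satisfy the two-point inequality

Increasing $L$, we may assume that $|A-B|^2\le L$ for all $A,B\in\mathbb S_\nu$.

**Lemma 6.** *Let $A_k:Q_1\times\mathbb R^m\to\mathbb S_\nu$ satisfy (1), with $\sup_p\operatorname{osc}_x(A_k(\cdot,p),Q_1)\to0$. Let $q_k\in\mathbb R^m$ satisfy either $q_k\equiv0$ or $|q_k|\to\infty$. Let $v_k\in W^{2,1}_{m+1}(Q_1)$ be uniformly bounded in $L^\infty$. Put $\tilde A_k(z)=A_k(z,q_k+Dv_k(z))$ and suppose $\|\mathcal L_{\tilde A_k}v_k\|_{m+1}\to0$.*

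*Then a subsequence converges locally uniformly in $B_1\times(-1,0]$ to a function satisfying the hypotheses of Lemma 5, with $\nu_1=\nu_1(\nu)$ and $K=L/(8\nu)$.*

*Proof.* **Step 1: smoothing.** By mollification, choose smooth $\mathbb S_\nu$-valued $\bar A_k$ on $\overline{Q_1}$ with
$$\|\bar A_k-\tilde A_k\|_1+\|(\bar A_k-\tilde A_k):D^2v_k\|_{m+1}\to0 .$$
Let $h_k\in W^{2,1}_{m+1}(Q_1)$ solve $\mathcal L_{\bar A_k}h_k=\mathcal L_{\bar A_k}v_k$ with $h_k=0$ on $\partial_pQ_1$. By (T1) and Lemma 4, $h_k\to0$ uniformly and $Dh_k\to0$ in measure.

The functions $\bar v_k=v_k-h_k$ are smooth in $Q_1$ and solve $\mathcal L_{\bar A_k}\bar v_k=0$. By (T2), a subsequence converges to a locally Hölder function $v$ satisfying (2). It remains to show $\mathcal H[w_v]\le0$.

**Step 2: a coupling.** Suppose that $\phi$ is smooth, that $w_v-\phi$ has an interior local maximum at $(\xi_0,r_0,t_0)$, and that $\mathcal H[\phi]=3\kappa>0$ there. Let $e$ be a maximizing direction in the definition of $w_v$. Write $c=\phi_r$ and $\pi=D_\xi\phi$ at this point. Set

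$$
\begin{aligned}
W(\xi,h,t)&=\tfrac12\big[v(\xi+h,t)-v(\xi-h,t)\big],\\
\Psi(\xi,h,t)&=\phi(\xi,|h|,t)+|\xi-\xi_0|^4+|h-r_0e|^4+|t-t_0|^2 .
\end{aligned}
$$

Then $W-\Psi$ has a strict local maximum at $Z_0=(\xi_0,r_0e,t_0)$. Define $W_k$ in the same way from $\bar v_k$.

For $A_+,A_-\in\mathbb S_\nu$ put
$$S_\pm=\big(A_\pm-\tfrac\nu2e\otimes e\big)^{1/2},\qquad P=\tfrac12(S_++S_-),\qquad N=\tfrac12(S_+-S_-).$$
In the variables $(\xi,h)$ consider the nonnegative matrices

$$
\mathbb A=\begin{pmatrix}P^2+\frac\nu4e\otimes e&PN\\NP&N^2+\frac\nu4e\otimes e\end{pmatrix},\qquad
\mathbb A^0=\frac14\begin{pmatrix}A_++A_-&A_+-A_-\\A_+-A_-&A_++A_-\end{pmatrix}.
$$

Contracting either matrix with the Hessian of a function $g(\xi\pm h)$ gives $A_\pm:D^2g$. Moreover $\mathbb A^0\ge\frac\nu2I$. So $\mathbb A_\varepsilon=(1-\varepsilon)\mathbb A+\varepsilon\mathbb A^0$ is uniformly elliptic for fixed $\varepsilon\in(0,1)$. With $z_\pm=(\xi\pm h,t)$,

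$$
\partial_tW_k=\mathbb A_\varepsilon:D^2W_k\qquad\text{when }A_\pm=\bar A_k(z_\pm).\tag{4}
$$

At $Z_0$ we compute

$$
\mathbb A:D^2\Psi=\mathbb B:D^2_{\xi,r}\phi+\frac c{r_0}\,|(I-e\otimes e)N|^2 ,
$$

where $\mathbb B$ is the matrix of the quadratic form
$$(y,s)\mapsto|Py+sNe|^2+\tfrac\nu4\big((e\cdot y)^2+s^2\big).$$
Since $P\ge\sqrt{\nu/2}\,I$ and $P,N$ are bounded, $\mathbb B\in\mathbb S_{\nu_1}$ with $\nu_1=\nu_1(\nu)$.

Taking the scalar product of $S_+N+NS_-=\frac12(A_+-A_-)$ with $N$ gives $|N|^2\le|A_+-A_-|^2/(8\nu)$. Hence we can fix a small $\varepsilon$ such that, near $Z_0$ and for all $A_\pm\in\mathbb S_\nu$,

$$
\Psi_t-\mathbb A_\varepsilon:D^2\Psi\ge2\kappa+\frac{L|\pi|-c_+|A_+-A_-|^2}{8\nu r_0},\qquad c_+=\max(c,0).\tag{5}
$$

**Step 3: the coefficient difference.** From now on $A_\pm=\bar A_k(z_\pm)$. We claim that there are $\varsigma>0$, an arbitrarily small cylinder $U$ with $Z_0$ in its interior, and sets $\mathcal N_k\subset U$ with $|\mathcal N_k|\to0$, such that for large $k$

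$$
\Psi_t-\mathbb A_\varepsilon:D^2\Psi\ge0\quad\text{on }\{|D(W_k-\Psi)|\le\varsigma\}\cap U\setminus\mathcal N_k .\tag{6}
$$

If $c\le|\pi|$, this follows from (5) and $|A_+-A_-|^2\le L$.

Let $c>|\pi|$ and put $p_k^\pm=q_k+ce\pm\pi$. Under either assumption on $q_k$, for large $k$ we have
$$|p_k^\pm|\ge c-|\pi|,\qquad|p_k^+|+|p_k^-|\ge2c .$$
Let $\hat A_k^\pm(t)$ be the mean of $A_k(\cdot,t,p_k^\pm)$ over $B_1$. By (1),

$$
c\,|\hat A_k^+(t)-\hat A_k^-(t)|^2\le L|\pi| .\tag{7}
$$

This is the step that needs the exponent $1/2$.

Given $\varsigma$, take $U$ so small that (5) holds and $|D\Psi-D\Psi(Z_0)|\le\varsigma$ on $U$. Let $\mathcal N_k$ be the set where, for one of the two signs,

$$
|\bar A_k-\tilde A_k|(z_\pm)+|Dh_k(z_\pm)|+|A_k(z_\pm,p_k^\pm)-\hat A_k^\pm(t)|>\varsigma .
$$

By Step 1, the oscillation hypothesis and Fubini's theorem, $|\mathcal N_k|\to0$.

We have $D\bar v_k(z_\pm)=D_hW_k\pm D_\xi W_k$. So on the set in (6), $|q_k+Dv_k(z_\pm)-p_k^\pm|\le4\varsigma$. By (1),

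$$
|A_\pm-\hat A_k^\pm(t)|\le\varsigma+\Big(\frac{4L\varsigma}{c-|\pi|}\Big)^{1/2}
$$

on that set. For small $\varsigma$, this estimate together with (5) and (7) proves (6).

**Step 4: contradiction.** By (4) and (6), with $C$ independent of $k$,

$$
(\partial_t-\mathbb A_\varepsilon:D^2)(W_k-\Psi)\le C\,\mathbf 1_{\mathcal N_k}+C\varsigma^{-1}|D(W_k-\Psi)|\quad\text{in }U .
$$

Apply (T1) in $2m$ space dimensions and let $k\to\infty$. We get $\sup_U(W-\Psi)\le\sup_{\partial_pU}(W-\Psi)$, which contradicts the strict maximum at $Z_0$. ∎

### 3.3. Iteration

We claim that there are $\delta,\theta_0\in(0,\frac12)$ with the following property. In the setting of Theorem 2 with $R=1$, if $E(1)\le1$ and $\|f\|_{m+1}\le\delta$, then $E(\theta)\le\frac12$ for some $\theta\in[\theta_0,\frac12]$.

Otherwise take counterexamples $u_k$ with $\delta=\theta_0=1/k$, and affine $\ell_k$ with $|u_k-\ell_k|\le1$. After passing to a subsequence, there are two cases.

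- If $D\ell_k$ is bounded, put $v_k=u_k-\ell_k(0)$ and $q_k=0$.
- If $|D\ell_k|\to\infty$, put $v_k=u_k-\ell_k$ and $q_k=D\ell_k$.

Lemma 6 applies in both cases. The limit has $E(\rho)\ge\frac12$ for all $\rho\le\frac12$, which contradicts Lemma 5.

Put $\sigma(r)=r^{-1/(m+1)}\|f\|_{m+1,Q_r}$. The hypotheses on $A$ are invariant under parabolic scaling and under dilations of $p$. So we may apply the claim to $u(rx,r^2t)/[r(E(r)+\sigma(r)/\delta)]$; the case of a zero denominator is trivial. This gives radii $r_0=R$ and $r_{j+1}\in[\theta_0r_j,r_j/2]$ with

$$
E(r_{j+1})\le\tfrac12E(r_j)+C\sigma(r_j).
$$

Both $rE(r)$ and $r\sigma(r)$ are nondecreasing. Hence
$$E(r_j)\le2^{-j}E(R)+C(R/r_j)\sigma(R),$$
and $E(\rho)\le\theta_0^{-1}E(r_j)$ for $r_{j+1}\le\rho\le r_j$. Theorem 2 follows with $\theta_0^\gamma=\frac12$. ∎

## 4. The global estimate

The following proposition contains Theorem 1(a). In this section, constants and moduli depend only on the data listed there and may change from line to line.

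**Proposition 7.** *If $u\in V$ solves $(P_\tau)$ and $\sup|u|\le M$, then $\|u\|_V\le C$. Moreover, $\mathbf a(z,u,Du)$ and $\boldsymbol\alpha(z,u,du)$ have a $VMO_x$ modulus depending only on the data.*

*Proof.* Absorb $\tau$ into $a_0,\alpha_0$, and extend $u$ by zero for $t<0$. By (T5), the oscillation of $u$ on cylinders of radius $r$ is at most $Cr^\lambda$, for some $\lambda\in(0,1)$. Put

$$
\begin{gathered}
F=|a_0(z,u,Du)|+|Du|,\qquad G=|\alpha_0(z,u,Du)|+|du|,\\
X=1+\|F\|_{n+2,\Omega_T}+\|G\|_{n+1,\Gamma_T}.
\end{gathered}
$$

The number $X$ is finite because $u\in V$ solves the equations.

**Step 1: charts.** Choose finitely many $C^{1,1}$ charts $y=y(x)$ in which $\Omega$ corresponds to $B_3$ or to $B_3\cap\{y_n>0\}$, and whose unit balls cover $\overline\Omega$. There are Lipschitz matrices $J,J'$ of full rank with $D_xu=J^TD_yu$ and $du=J'^TD_{y'}u$. In a chart the equations read

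$$
\begin{aligned}
u_t-A(z,D_yu):D_y^2u&=f,&A(z,p)&=J\,\mathbf a(z,u(z),J^Tp)\,J^T,\\
u_t-A'(z,D_{y'}u):D_{y'}^2u&=g,&A'(z,p')&=J'\boldsymbol\alpha(z,u(z),J'^Tp')\,J'^T,
\end{aligned}
$$

the second on $\{y_n=0\}$. Here $|f|\le CF$ and $|g|\le CG$. Extend $f,g$ by zero outside the chart, and put $g=0$ in interior charts.

The matrices $A,A'$ are uniformly elliptic and satisfy (1). On a cylinder of radius $r$, freezing $J,J'$ and $u$ at the centre changes them by at most $C(r^{1/2}+\omega_M(Cr^\lambda))$, uniformly in $p$, by (H3). So by (H2) there is $R_0\in(0,1)$ such that Theorem 2 applies on cylinders of radius at most $R_0$. It applies with $m=n$ to interior cylinders and with $m=n-1$ to cylinders in $\{y_n=0\}$.

Let $\mathcal D$ be the part of $\overline\Omega\times(0,T]$ where $|y|<1$. For $z\in\mathcal D$, let $Q_r^+(z)$ be the part of $Q_r(z)$ lying over the domain, and let $E(z,r)$ be the excess of $u$ on it. At boundary points, let $E'(z,r)$ be the excess of the trace. Clearly $E'\le E$.

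For $h=f$, let $N=n+2$ and let $\mathfrak m$ be Lebesgue measure. For $h=g$, let $N=n+1$ and let $\mathfrak m$ be surface measure on $\{y_n=0\}$. In both cases $\mathfrak m(Q_r(z))\le Cr^N$. Define $\sigma_h$ as follows; the inequality is Hölder's:

$$
\sigma_h(z,r):=\Big(\frac1r\int_{Q_r(z)}|h|^{N-1}d\mathfrak m\Big)^{\frac1{N-1}}\le C\|h\|_{N,Q_r(z)} .\tag{8}
$$

Put $\sigma=\sigma_f+\sigma_g$. The function $r\sigma(z,r)$ is nondecreasing in $r$.

**Step 2: decay up to the boundary.** We show that for some $\gamma>0$,

$$
E(z,\rho)\le C(\rho/r)^\gamma E(z,r)+C(r/\rho)\sigma(z,r),\qquad z\in\mathcal D,\quad\rho\le r\le R_0 .\tag{9}
$$

First let $z$ be a boundary point, and rescale to $z=0$, $r=1$. Let $\ell,\ell'$ be optimal for $E=E(0,1)$ and $E'=E'(0,1)$. The function $v=u-\ell'(y')-y_nD_n\ell$ satisfies $|v|\le3E$ in $Q_1^+$ and $|v|\le E'$ on $\{y_n=0\}$.

Choose a smooth $\bar A$, with the same ellipticity as $A$, such that $\|\mathcal L_{\bar A}v\|_{n+1}\le\sigma_f(0,1)+\varepsilon$. Solve $\mathcal L_{\bar A}\bar v=0$ in $Q_1^+$ with the continuous boundary values $\operatorname{sgn}(v)(|v|-E')_+$. By (T1),
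$$|v-\bar v|\le E'+C(\sigma_f(0,1)+\varepsilon).$$
Since $\bar v$ vanishes on $\{y_n=0\}$, (T3) applies to it. Let $\varepsilon\to0$ and scale back. For a small fixed $\theta$ we obtain the first inequality below, and Theorem 2 on the boundary gives the second:

$$
\begin{aligned}
E(z,\theta r)&\le\tfrac14E(z,r)+C_1\big(E'(z,r)+\sigma_f(z,r)\big),\\
E'(z,\theta r)&\le\tfrac14E'(z,r)+C\sigma_g(z,r).
\end{aligned}
$$

The quantity $\mathcal E=E+4C_1E'$ is comparable to $E$ and satisfies $\mathcal E(z,\theta r)\le\frac12\mathcal E(z,r)+C\sigma(z,r)$. Iterating as in §3.3 proves (9) at boundary points.

Now let $z$ be an interior point. If $\rho\ge r/4$, then (9) is trivial. If $Q_{r/4}(z)$ lies over the domain, then (9) follows from Theorem 2. Otherwise let $\bar z$ be the projection of $z$ to $\{y_n=0\}$ and put $\rho_1=\max(\rho,y_n)<r/4$. Then
$$Q_{\rho_1}(z)\subset Q_{2\rho_1}(\bar z)\subset Q_{r/2}(\bar z)\subset Q_r(z).$$
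Use the boundary case at $\bar z$ between the radii $r/2$ and $2\rho_1$. If $\rho<\rho_1$, follow it with Theorem 2 at $z$ between $\rho_1$ and $\rho$. This proves (9).

**Step 3: pointwise gradient bounds.** By (9) and Theorem 2 we can fix $\theta\in(0,\frac12)$ such that

$$
E(z,\theta r)\le\tfrac12E(z,r)+C\sigma(z,r),\qquad E'(z,\theta r)\le\tfrac12E'(z,r)+C\sigma_g(z,r).\tag{10}
$$

Put $I_h(z,r)=\sum_{j\ge0}\sigma_h(z,\theta^jr)$. Let $\ell_j$ be optimal for $E_j=E(z,\theta^jr)$. Then
$$|D\ell_0|+E_0\le Cr^{\lambda-1},\qquad|D\ell_{j+1}-D\ell_j|\le CE_j .$$
Summing (10) bounds $\sum_jE_j$, and hence $\sup_j(|D\ell_j|+E_j)$. For almost every $t$ we have $u(\cdot,t)\in W^2_{n+2}(\Omega)\subset C^1(\overline\Omega)$. For these $t$, all $z=(y,t)\in\mathcal D$ and all $r\le R_0$, we conclude that

$$
|Du(z)|\le C\big(r^{\lambda-1}+I_f(z,r)+I_g(z,r)\big).\tag{11}
$$

The same argument for the trace gives, at boundary points,

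$$
|du(z)|\le C\big(r^{\lambda-1}+I_g(z,r)\big).\tag{12}
$$

**Step 4: three integral bounds.** Let $\mathfrak n$ be either Lebesgue measure or boundary surface measure, restricted to $\mathcal D$.

*(i) A bound with a small constant.* By (8) and Fubini's theorem, $\int\sigma_h(z,r)^{n+2}d\mathfrak n\le Cr\|h\|_N^{n+2}$. Therefore

$$
\|I_h(\cdot,r)\|_{L^{n+2}(\mathfrak n)}\le Cr^{\frac1{n+2}}\|h\|_N .\tag{13}
$$

Taking $r$ small in (11) gives, for every $\varepsilon>0$,

$$
\|Du\|_{n+2,\Omega_T}+\|Du\|_{n+1,\Gamma_T}\le\varepsilon X+C_\varepsilon .\tag{14}
$$

*(ii) Exponential integrability.* Put $r_j=\theta^jR_0$, and let $h_i$ be the $L^N(\mathfrak m)$ norm of $h$ on $Q_{r_i}(z)\setminus Q_{r_{i+1}}(z)$. Hölder's inequality gives
$$\sigma_h(z,r_j)^{N-1}\le C\sum_{i\ge j}\theta^{i-j}h_i^{N-1}.$$
By Young's convolution inequality, $\sum_j\sigma_h(z,r_j)^N\le C\|h\|_N^N$. So the first $k$ terms of $I_h(z,R_0)$ sum to at most $Ck^{(N-1)/N}\|h\|_N$. By (13), the remainder $I_h(z,r_k)$ exceeds $\|h\|_N$ only on a set of $\mathfrak n$-measure at most $C\theta^k$. Consequently, if $h\neq0$,

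$$
\int\exp\Big(c\big(I_h(z,R_0)/\|h\|_N\big)^{\frac N{N-1}}\Big)\,d\mathfrak n\le C .
$$

By (11) and (12), with a smaller $c>0$,

$$
\int_{\Omega_T}e^{c|Du/X|^{\frac{n+2}{n+1}}}+\int_{\Gamma_T}e^{c|Du/X|^{\frac{n+2}{n+1}}}+\int_{\Gamma_T}e^{c|du/X|^{\frac{n+1}n}}\le C .\tag{15}
$$

*(iii) The quadratic terms.* Put $h^*(z)=\sup_{r\le R_0}\sigma_h(z,r)/r$. The parabolic maximal theorem, applied to $|h|^{N-1}$, gives $\|h^*\|_{L^N(\mathfrak m)}\le C\|h\|_N$.

Off the boundary, $\sigma_g(z,r)=0$ for $r\le y_n$. Together with (8), this gives
$$g^*(z)\le\min\big(g^*(\bar z),\,C\|g\|_{n+1}/y_n\big).$$
Integrating first in $y_n$, we get
$$\int_{\mathcal D}(g^*)^{n+2}\,dz\le C\|g\|_{n+1}\int_{\{y_n=0\}}(g^*)^{n+1}\le C\|g\|_{n+1}^{n+2}.$$

We have $I_h(z,r)\le2r\,h^*(z)$. Choosing $r=R_0(1+f^*+g^*)^{-1/(2-\lambda)}$ in (11) gives
$$|Du|^2\le C(1+f^*+g^*)^\vartheta,\qquad\vartheta=\frac{2-2\lambda}{2-\lambda}<1 .$$
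Likewise (12) gives $|du|^2\le C(1+g^*)^\vartheta$. Hence

$$
\big\||Du|^2\big\|_{n+2,\Omega_T}+\big\||du|^2\big\|_{n+1,\Gamma_T}\le CX^\vartheta .\tag{16}
$$

**Step 5: the bound on $X$.** By (H4),

$$
F\le C\big(|Du|^2+(1+b)|Du|+\Phi\big),\qquad
G\le C\big(|du|^2+(1+\beta)|du|+\beta_0|Du|+\Theta\big).
$$

For $\kappa,c'>0$ and all $s,s'\ge0$,
$$ss'\le C(\kappa,c')\big(s\log^\kappa(e+s)+\exp(c's'^{1/\kappa})\big).$$
To check this, distinguish whether $c's'^{1/\kappa}\le2\log(e+s)$. Apply it with $s'=|Du|/X$ or $|du|/X$ and a small $c'$. By (15), (H4) and the Cauchy–Schwarz inequality, for measurable $S\subset\Omega_T$ and $S'\subset\Gamma_T$,

$$
\|b\,Du\|_{n+2,S}\le X\omega(|S|),\qquad\|\beta\,du\|_{n+1,S'}+\|\beta_0Du\|_{n+1,S'}\le X\omega(|S'|).\tag{17}
$$

Use (17) where $b$, $\beta$ or $\beta_0$ exceeds a large constant, and (14) elsewhere. With (16), this gives $X\le C+\frac12X+CX^\vartheta$. Thus $X\le C$.

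Now (15) and (17) give $\|F\|_{n+2,S}\le\omega(|S|)$ and $\|G\|_{n+1,S'}\le\omega(|S'|)$. By (8), $\sigma(z,r)\le\omega(r)$ uniformly in $z$. Since $E(z,R_0)\le C$, iterating (10) yields $E(z,r)\le\omega(r)$ as well.

**Step 6: the $VMO_x$ modulus.** Let $z_0=(y_0,t_0)\in\mathcal D$, and let $\ell$ be optimal on $Q_r^+(z_0)$. Apply Lemma 4 to $r^{-1}(u-\ell)(y_0+ry,t_0+r^2t)$. By Step 5, the mean of $\min(1,|D_yu-D\ell|)$ over $Q^+_r(z_0)$ is at most $\omega(r)$.

Put $p_0=J(z_0)^TD\ell$. Since $|D\ell|\le Cr^{\lambda-1}$, we have $|J^TD\ell-p_0|\le Cr^\lambda$ on this cylinder. So the mean of $\min(1,|D_xu-p_0|)$ is also at most $\omega(r)$.

By (H1) and (H3), the matrix $\mathbf a(z,u,Du)$ therefore differs in mean by at most $\omega(r)$ from $\mathbf a(z,u(z_0),p_0)$. The oscillation of the latter is controlled by (H2). Since the charts are bi-Lipschitz, this gives a $VMO_x$ modulus for $\mathbf a(z,u,Du)$.

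The same argument on $\{y_n=0\}$, with $m=n-1$ and $J'$ in place of $J$, treats $\boldsymbol\alpha(z,u,du)$. Finally, (T6) gives $\|u\|_V\le CX\le C$. ∎

## 5. Existence

*Proof of Theorem 1(b).* Let $a_0^k,\alpha_0^k$ be the truncations of $a_0,\alpha_0$ to $[-k,k]$. They satisfy (H4) with the same data. Denote the corresponding problems by $(P^k_\tau)$.

Let $s=2(n+2)$, and let $Y$ be the Banach space of functions $v$ with $v,Dv\in C^{1/8}(\overline{\Omega_T})$. The embedding $V_{s,s}\subset Y$ is compact. For $v\in Y$, let $\mathcal T_k(v,\tau)\in V_{s,s}$ be the solution given by (T6) with coefficients $\mathbf a(z,v,Dv)$, $\boldsymbol\alpha(z,v,dv)$ and right-hand sides $-\tau a_0^k(z,v,Dv)$, $-\tau\alpha_0^k(z,v,Dv)$.

By (H2) and (H3), these coefficients have a common $VMO_x$ modulus when $v$ ranges over a bounded subset of $Y$. So $\mathcal T_k$ maps bounded sets to bounded subsets of $V_{s,s}$, which are relatively compact in $Y$. The map is continuous into $Y$, by weak compactness in $V_{s,s}$ and uniqueness in (T6). Also $\mathcal T_k(\cdot,0)=0$.

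Fixed points of $\mathcal T_k(\cdot,\tau)$ solve $(P_\tau^k)$. By Proposition 7 and (T6), those with $\sup|u|\le M_0+1$ satisfy $\|u\|_Y<R_k$ for some $R_k$. Apply the Leray–Schauder degree on
$$\{v\in Y:\ \sup|v|<M_0+1,\ \|v\|_Y<R_k\}.$$
We obtain $\tau_k\in[0,1]$ and a solution $u_k$ of $(P^k_{\tau_k})$ with $\sup|u_k|\le M_0+1$, such that

$$
\tau_k=1\qquad\text{or}\qquad\sup|u_k|=M_0+1 .\tag{18}
$$

By Proposition 7, $u_k$ is bounded in $V$. Along a subsequence, $\tau_k\to\tau$ and $u_k\to u$ weakly in $V$ and uniformly. By the compact embedding and trace theorems, we may also assume that $Du_k\to Du$ almost everywhere in $\Omega_T$ and on $\Gamma_T$.

The principal coefficients then converge boundedly almost everywhere. The lower-order terms, including the factor $\tau_k$, converge almost everywhere and are bounded in $L^{n+2}(\Omega_T)$ and $L^{n+1}(\Gamma_T)$. So they converge weakly, and $u$ solves $(P_\tau)$. By hypothesis $\sup|u|\le M_0$. Hence (18) forces $\tau_k=1$ for large $k$, and $u$ solves $(P_1)$. ∎

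*Proof of Theorem 1(c).* For $\eta\equiv1$, the required bound on $\sup|u|$ is [1, Theorem 4.7(1)]. It uses no regularity of the principal coefficients, so it applies after substituting $u,Du,du$ into them. ∎

## 6. Proof of Theorem 3

We regularize a known homogeneous function on $\mathbb R^4$ with saddle-shaped Hessian; compare its use in [16]. Let $S=\operatorname{diag}(1,1,-1,-1)$. For $\xi\in\mathbb R^4$ and $\epsilon>0$ put

$$
R=\sqrt{\epsilon^2+|\xi|^2},\qquad U(\xi,\epsilon)=\frac{S\xi\cdot\xi}{\epsilon+R},\qquad Z=\frac\xi{\epsilon+R},\qquad k=\frac{SZ\cdot Z}{1+|Z|^2}.
$$

Then $|Z|<1$, $|k|\le\frac12$ and $\xi/R=2Z/(1+|Z|^2)$. Differentiating gives

$$
p:=D_\xi U=2(S-kI)Z,\qquad
H:=(\epsilon+R)D_\xi^2U=D_Zp\,\Big(I-\frac{2Z\otimes Z}{1+|Z|^2}\Big).
$$

Thus $H$ is a smooth function of $Z$ on the closed unit ball.

Write $Z=(Z',Z'')$ and $p=(p',p'')$ in $\mathbb R^2\times\mathbb R^2$. A vector $(e',0)$ with $e'\perp Z'$ is an eigenvector of $H$ with eigenvalue $2(1-k)\ge1$. A vector $(0,e'')$ with $e''\perp Z''$ has eigenvalue $-2(1+k)\le-1$. So the positive and negative parts of $H=H_+-H_-$ satisfy $|H_\pm|\ge1$. The matrix

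$$
\mathbf a_4=I+\frac{\operatorname{tr}H_-}{|H_+|^2}H_++\frac{\operatorname{tr}H_+}{|H_-|^2}H_-
$$

is therefore a Lipschitz function of $Z$, with $I\le\mathbf a_4\le CI$ and $\mathbf a_4:H=0$.

**$Z$ is a $C^{1/3}$ function of $p$.** The function
$$\varphi(s)=\frac{|p'|^2}{1-s}-\frac{|p''|^2}{1+s}-4s$$
satisfies $\varphi(k)=0$ and $\varphi'(k)=4(|Z|^2-1)<0$. Hence the cubic

$$
P_p(s)=(1-s^2)\varphi(s)=4s^3+(|p|^2-4)s+Sp\cdot p
$$

satisfies $P_p(k)=0$ and $P_p'(k)<0$. Take two such pairs $(p,k)$ and $(\tilde p,\tilde k)$ with $d=\tilde k-k\ge0$. Taylor's formula gives
$$P_p(\tilde k)\le4d^2(\tilde k+2k),\qquad P_{\tilde p}(k)\ge4d^2(k+2\tilde k).$$
Subtracting,

$$
4d^3\le(P_{\tilde p}-P_p)(k)+(P_{\tilde p}-P_p)(\tilde k)\le C|p-\tilde p| .
$$

So $k$, then $Z=\frac12(S-kI)^{-1}p$, and then $\mathbf a_4$ are $C^{1/3}$ functions of $p$ on the range of $D_\xi U$. Extend $\mathbf a_4$ entrywise to a $C^{1/3}$ symmetric matrix on $\mathbb R^4$, and project it onto the convex set $\{I\le A\le CI\}$. We obtain

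$$
\mathbf a_4(D_\xi U):D^2_\xi U=0\qquad\text{for every }\epsilon>0 .
$$

**The data.** Write $x=(\xi,y)\in\mathbb R^4\times\mathbb R^{n-4}$ and $\varrho=1-t+|y|^2$. Set

$$
u(x,t)=U(\xi,\varrho/t)=\frac{t\,S\xi\cdot\xi}{\varrho+\sqrt{\varrho^2+t^2|\xi|^2}} .
$$

This function vanishes at $t=0$ and is smooth on $\overline{B_1}\times[0,1]$ except at $(0,1)$.

The function $U$ is homogeneous of degree one and smooth on $\{\epsilon\ge0\}\setminus\{0\}$. So its first derivatives are bounded and $|U_{\epsilon\epsilon}|\le C/\epsilon$. Near $(0,1)$, the function $\epsilon=\varrho/t$ is smooth and satisfies $|D_y\epsilon|^2\le C\epsilon$. Hence $Du$, $u_t$ and $\Delta_yu$ are bounded.

Let $\mathbf a(p)=\mathbf a_4(p_1,\dots,p_4)\oplus I_{n-4}$ on a ball containing the range of $Du$. Outside that ball, interpolate to $I$ with a smooth cutoff. Put
$$a_0=\Delta_yu-u_t\ \text{ in }\Omega_T,\qquad\alpha_0=\Delta_{\partial B_1}u-u_t\ \text{ on }\Gamma_T .$$
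Both functions are bounded, and $u$ solves $(P_1)$ classically for $t<1$.

**Nonexistence.** Suppose $v\in V$ is a solution. Uniqueness for the heat equation on the sphere gives $v=u$ on $\Gamma_T$. Fix $T'<1$ and $\kappa>0$. Since $D^2u$ is bounded for $t\le T'$ and $\mathbf a$ is uniformly continuous,

$$
|\mathcal L_{\mathbf a(Dv)}(v-u)|=\big|(\mathbf a(Dv)-\mathbf a(Du)):D^2u\big|\le\kappa+C_\kappa|D(v-u)|\quad\text{for }t\le T' .
$$

Applying (T1) to $\pm(v-u)-\kappa t$ gives $|v-u|\le\kappa t$. Hence $v=u$.

On the other hand, $|D^2u|\ge1/(2R)\ge c/\delta$ on the set $\{|\xi|<\delta,\ |y|^2<\delta,\ 1-\delta<t<1\}$. This set has measure $c\,\delta^{n/2+3}$. So
$$\int_{\Omega_T}|D^2u|^{n+2}\ge c\,\delta^{1-n/2}$$
for all small $\delta$. Thus $u\notin V$, a contradiction. ∎
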